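\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Latent heat and convexity]{Latent heat and convexity for short-range spin glasses}
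\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-range Ising spin glasses on $\Z^d$ with independent symmetric couplings. When the couplings are Gaussian, recent results imply that there is no latent heat at any temperature. We show that this is not a consequence of symmetry alone: for every $d\geq 3$, there is a periodic three-spin model with $\pm1$ couplings that has latent heat. In the other direction, we rule out latent heat for every integrable symmetric unimodal law, in every dimension, and bound the specific heat when the variance is finite. We also show that Gaussian couplings can produce latent heat in a deterministic periodic field.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $d\geq 1$ and let $S$ be a finite set. We place a spin $\sigma_v\in\{-1,1\}$ at each $v\in\Z^d\times S$, and write $\sigma_A=\prod_{v\in A}\sigma_v$ for finite $A$. A \textit{pattern} is a collection $\cE$ of nonempty finite subsets of $\Z^d\times S$ that is invariant under the translations of $\Z^d$ and has a finite number $\kappa$ of orbits. It is a \textit{three-spin pattern} if all its members have exactly three elements. The Edwards--Anderson (EA) model \cite{EA} corresponds to $|S|=1$ and the pattern of nearest-neighbor pairs.

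The couplings $(J_A)_{A\in\cE}$ are independent copies of a random variable $J$ satisfying
\begin{equation}\label{e.sym}
    J\stackrel{\mathrm{d}}{=}-J,\qquad \E|J|<\infty.
\end{equation}
Set $\Lambda_L=\{-L,\dots,L\}^d$. Let $\cE_L$ consist of the members of $\cE$ contained in $\Lambda_L\times S$, and let $P$ be the uniform probability measure on spin configurations. The Hamiltonian and the free energy are
\begin{equation}\label{e.F}
    H_L(\sigma)=\sum_{A\in\cE_L}J_A\sigma_A,\qquad
    F_L(\beta)=\frac{1}{|\Lambda_L|}\E\log\int e^{\beta H_L(\sigma)}\dd P(\sigma).
\end{equation}
Deleting one term of $H_L$ changes $|\Lambda_L|F_L(\beta)$ by at most $|\beta|\E|J|$. The usual subdivision into boxes therefore shows that $F=\lim_{L\to\infty}F_L$ exists. This function is convex, and $-F'$ is the energy density. We say that the model \textit{has latent heat} at $\beta>0$ if $F$ is not differentiable at $\beta$.

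\subsection{Motivation and main results}
Spin glass transitions are traditionally distinguished from ordinary first-order transitions by the absence of latent heat. In the random energy model and in the mean-field $p$-spin models with $p\geq3$, the overlap jumps at the transition while the energy stays continuous \cite{Der,Gar}. For mixed $p$-spin models, differentiability of the free energy at all temperatures follows from the Parisi formula \cite{Tal,Pan}. Auffinger and Chen \cite{AC} showed further that it is concave in $\beta^2$. This also excludes latent heat, because a function that is convex in $\beta$ and concave in $\beta^2$ is differentiable on $(0,\infty)$.

It has recently become clear that this is not a mean-field phenomenon. Aronow, Lopatto, Marinari, and Parisi \cite[Section~4]{ALMP} prove that the finite-volume free energy of a Gaussian spin glass is concave in the variances of the couplings. The argument applies to arbitrary products of spins, so no pattern has latent heat when $J$ is Gaussian. It has two ingredients. The first is the gauge symmetry $J_A\mapsto J_A\sigma_A$, which holds for every law satisfying \eqref{e.sym}. The second is the Gaussian density.

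This leaves the following question: \textit{can a finite-range Ising spin glass with independent symmetric couplings have latent heat?} Our first result is that it can, already for $\pm1$ couplings.

\begin{theorem}\label{t.pm}
Let $d\geq3$ and let $J$ be uniform on $\{-1,1\}$. There are a finite set $S$, a three-spin pattern on $\Z^d\times S$, and $\beta_*\in(0,\infty)$ such that the model has latent heat at $\beta_*$.
\end{theorem}

Our second result is that much less than Gaussianity suffices to prevent this. We call $J$ \textit{unimodal} if its distribution function is convex on $(-\infty,0)$ and concave on $(0,\infty)$. An atom at $0$ is allowed.

\begin{theorem}\label{t.unimodal}
Let $J$ be unimodal and satisfy \eqref{e.sym}. For every $d\geq1$ and every pattern, $F$ is continuously differentiable. If moreover $\E J^2<\infty$, then
\begin{equation}\label{e.specific}
    0\leq F_L''(\beta)\leq \frac{24}{\pi}\,\kappa\,\E J^2\qquad\text{for all $L$ and $\beta$},
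\end{equation}
and $F'$ is Lipschitz with the same constant.
\end{theorem}

Finally, we consider a deterministic field $h:S\to\R$. This means that we replace $H_L$ in \eqref{e.F} by
\begin{equation}\label{e.field}
    H_L(\sigma)+\sum_{(x,a)\in\Lambda_L\times S}h(a)\sigma_{(x,a)}.
\end{equation}

\begin{theorem}\label{t.field}
Let $d\geq3$ and let $J$ be standard Gaussian. There are a finite set $S$, a pattern on $\Z^d\times S$, and a field $h:S\to(0,\infty)$ taking two values such that the model \eqref{e.field} has latent heat at $\beta=1$.
\end{theorem}

\subsection{Discussion on applications}
Theorem~\ref{t.unimodal} covers the EA model with uniform, two-sided exponential, or integrable symmetric stable couplings, and the bond-diluted versions of these models. For unimodal couplings of unit variance, the specific heat $\beta^2F_L''(\beta)$ of the EA model is at most $8d\beta^2$. In particular, it cannot diverge at a positive critical temperature.

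Taken together, Theorems~\ref{t.pm} and~\ref{t.unimodal} show that the presence of latent heat is not universal among symmetric coupling laws. On one and the same pattern, $\pm1$ couplings give latent heat, while Gaussian or uniform couplings give none at any temperature. In particular, concavity in $\beta^2$ can fail for $\pm1$ couplings even in the thermodynamic limit.

Deterministic fields are excluded in \cite{ALMP,MMP} because they break the spin-flip symmetry used there. Theorem~\ref{t.field} shows that, for general patterns, differentiability itself can be lost in such a field.

Our examples have very large unit cells and use interactions among more than two spins. We do not decide whether the nearest-neighbor EA model with $\pm1$ couplings has latent heat. By Theorem~\ref{t.pm}, a proof that it has none in dimension three must use more than gauge symmetry, periodicity, and finite range. We also leave open the cases of $\pm1$ couplings in dimension two and of a constant field in Theorem~\ref{t.field}.

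\subsection{Related works}
The effect of disorder on first-order transitions was analyzed by Imry and Wortis \cite{IW}. Aizenman and Wehr \cite{AW} proved their rounding theorem, which for discrete spins applies in dimensions $d\leq2$. Nishimori \cite{Nis} used gauge symmetry to bound the specific heat on the Nishimori line; for symmetric couplings, this line reduces to $\beta=0$. Latent heat is predicted in spin glasses with a crystal field and a vacant spin state \cite{GS,CL}. In those models, gauge transformations do not act transitively on configurations.

The proof of Theorem~\ref{t.unimodal} starts from an idea used for Gaussian disorder in \cite{MMP,ALMP} and in the works cited there. One conditions on a Gibbs sample, applies the Brascamp--Lieb inequality to the disorder, and removes the conditioning by symmetry. Our addition is that the conditional potential is monotone as well as convex, so it stays convex under a concave change of variables. Changes of variables of this kind were used for log-concave measures on an orthant by Klartag \cite{Kla}.

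For Theorems~\ref{t.pm} and~\ref{t.field}, we construct spin glasses that reduce exactly to a repulsive lattice gas with relatively weak disorder. The construction uses the binary simplex code and a variant of the classical decoration transformation \cite{Fis}. To prove phase coexistence for the gas, we adapt the Peierls argument of Ding and Zhuang \cite{DZ} for the random field Ising model. That argument relies on an estimate of Fisher, Fr\"ohlich, and Spencer \cite{FFS}.

\subsection{Organization}
Section~\ref{s.convex} bounds the Hessian of the free energy for uniform couplings. Section~\ref{s.gas} treats the lattice gas and gives a criterion for its free energy to be non-differentiable. Theorems~\ref{t.pm} and~\ref{t.unimodal} are proved in Section~\ref{s.main}, and Theorem~\ref{t.field} in Section~\ref{s.field}.

\section{Gauge symmetry and convexity}\label{s.convex}

We need the following case of the Brascamp--Lieb inequality \cite[Theorem~4.1]{BL}. Suppose that a probability measure on an open convex subset of $\R^m$ has density proportional to $\exp(-|y|^2/2-\Psi(y))$ with $\Psi$ convex. Then every smooth Lipschitz function $g$ satisfies
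\begin{equation}\label{e.BL}
    \Var(g)\leq \sup|\nabla g|^2.
\end{equation}

Let $A_1,\dots,A_m$ be arbitrary finite sets of spins, and let $U_1,\dots,U_m$ be independent and uniform on $[-1,1]$. For $r\in\R^m$, set
\begin{equation}\label{e.f}
    f(r)=\E\log\int\exp\Big(\sum_{j=1}^m r_jU_j\sigma_{A_j}\Big)\dd P(\sigma).
\end{equation}

\begin{proposition}\label{p.hessian}
For all $r,a\in\R^m$, we have $0\leq a\cdot\nabla^2f(r)a\leq \frac{8}{\pi}|a|^2$.
\end{proposition}

\begin{proof}
Since $f$ is even in each coordinate, we may assume $r_j\geq0$ for all $j$. Let $\la\cdot\ra$ be the Gibbs measure in \eqref{e.f}. Set $X=(U_j\sigma_{A_j})_{j\leq m}$, and let $\nu$ be the law of $X$ under $\E\la\cdot\ra$. Then
\begin{equation}\label{e.total}
    0\leq a\cdot\nabla^2f(r)a=\E\la\big(a\cdot X-\la a\cdot X\ra\big)^2\ra\leq \Var_\nu(a\cdot X).
\end{equation}

\textit{Step~1}. We identify $\nu$. For $x\in\R^m$, write $Z(x)=\int\exp(\sum_j r_jx_j\tau_{A_j})\dd P(\tau)$ and
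\begin{equation*}
    W(x)=\log Z(x)-r\cdot x=\log\int\exp\Big(\sum_{j=1}^m r_jx_j(\tau_{A_j}-1)\Big)\dd P(\tau).
\end{equation*}
Fix $\sigma$. The substitution $\tau\mapsto\tau\sigma$ gives $Z(X)=Z(U)$, and $X$ has the same law as $U$. Hence, for bounded measurable $g$,
\begin{equation*}
    \E\la g(X)\ra=\int\E\Big[g(X)\frac{e^{r\cdot X}}{Z(X)}\Big]\dd P(\sigma)=\E\big[g(U)e^{-W(U)}\big].
\end{equation*}
Thus $\nu$ has density $e^{-W}$ with respect to the uniform law on $[-1,1]^m$. The function $W$ is convex. Since $r_j(\tau_{A_j}-1)\leq0$, it is also nonincreasing in each coordinate.

\textit{Step~2}. We change variables. Let $\Phi$ be the standard Gaussian distribution function, and set $T(y)=4\Phi(y)-3$ for $y>0$. This map sends the law of the absolute value of a standard Gaussian to the uniform law on $[-1,1]$. It is concave, and $0<T'\leq4/\sqrt{2\pi}$. Applying $T$ coordinatewise, we see that $\nu$ is the image of the probability measure on $(0,\infty)^m$ with density proportional to
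\begin{equation*}
    \exp\Big(-\frac{|y|^2}{2}-W\big(T(y_1),\dots,T(y_m)\big)\Big).
\end{equation*}
A convex, coordinatewise nonincreasing function of concave functions is convex. We can therefore apply \eqref{e.BL} to $g(y)=\sum_ja_jT(y_j)$, which gives $\Var_\nu(a\cdot X)\leq\frac8\pi|a|^2$. Together with \eqref{e.total}, this completes the proof.
\end{proof}

\section{A disordered lattice gas}\label{s.gas}

In this section, $d\geq3$.

\subsection{Preliminaries}\label{s.prelim}
We define a bipartite multigraph with vertex set $\sV=\Z^d\times\{0,1\}$. We call $i$ the \textit{type} of the vertex $(x,i)$. Each ordered pair $(x,y)$ of nearest neighbors in $\Z^d$ gives two edges:
\begin{equation*}
    e_{xy}\ \text{ joins $(x,0)$ to $(y,1)$},\qquad e'_{xy}\ \text{ joins $(x,0)$ to $(x,1)$}.
\end{equation*}
Every vertex has degree $4d$, and $2d$ of its edges lead to the other vertex over the same site.

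A configuration is an element $n\in\{0,1\}^{\sV}$. For an edge $e$ with endpoints $b,b'$, we write $n_e=n_bn_{b'}$. A site $x\in\Z^d$ is \textit{plus} if $(n_{x,0},n_{x,1})=(1,0)$, \textit{minus} if this pair is $(0,1)$, and \textit{defective} otherwise.

For a box $\Lambda\subset\Z^d$, let $\sV_\Lambda=\Lambda\times\{0,1\}$, and let $\sE_\Lambda$ be the set of edges with an endpoint in $\sV_\Lambda$. Given real potentials $\omega=((V_e)_e,(\mu_b)_b)$ on all edges and vertices, set
\begin{equation}\label{e.gas}
    \cH^\omega_\Lambda(n)=\sum_{e\in\sE_\Lambda}V_en_e+\sum_{b\in\sV_\Lambda}\mu_bn_b.
\end{equation}
Let $Z^+_\Lambda(\omega)$ be the sum of $\exp\cH^\omega_\Lambda(n)$ over the configurations that are plus outside $\Lambda$, and let $\la\cdot\ra^+_\Lambda$ be the associated Gibbs measure. We define $Z^-_\Lambda(\omega)$ and $\la\cdot\ra^-_\Lambda$ in the same way.

\begin{definition}
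Let $K>0$ and $B\geq1$. Random potentials are \textit{$(K,B)$-admissible} if they are independent, the $V_e$ have a common law, the $\mu_b$ have a common law, and, for all $\lambda\in\R$,
\begin{equation*}
    \E V_e=-K,\qquad \E e^{\lambda(V_e+K)}\leq e^{BK\lambda^2/2},\qquad |\mu_b-2dK|\leq B.
\end{equation*}
\end{definition}

Thus the repulsion has strength $K$ and fluctuations of order at most $\sqrt K$. Write $\xi_e=V_e+K$ and $\zeta_b=\mu_b-2dK$. Let $N(n)$ be the number of edges in $\sE_\Lambda$ whose endpoints carry equal values. Summing the identity
\begin{equation*}
    -Kn_bn_{b'}+\frac K2(n_b+n_{b'})=\frac K2-\frac K2\one_{\{n_b=n_{b'}\}}
\end{equation*}
over $\sE_\Lambda$, we obtain
\begin{equation}\label{e.ising}
    \cH^\omega_\Lambda(n)=c-\frac K2N(n)+\sum_{e\in\sE_\Lambda}\xi_en_e+\sum_{b\in\sV_\Lambda}\zeta_bn_b,
\end{equation}
where $c$ depends only on $K$, $\Lambda$, and the boundary condition.

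We record two probabilistic tools. The first is a standard concentration bound.

\begin{lemma}\label{l.conc}
Let $Y_1,\dots,Y_q$ be independent, with $\E e^{\lambda(Y_j-\E Y_j)}\leq e^{v\lambda^2/2}$ for all $j$ and $\lambda$. If $g$ is $1$-Lipschitz in each coordinate, then $\E e^{\lambda(g(Y)-\E g(Y))}\leq e^{qv\lambda^2}$.
\end{lemma}

\begin{proof}
Let $q=1$ and let $Y'$ be an independent copy of $Y$. By Jensen's inequality and symmetry, the left-hand side is at most
\begin{equation*}
    \E\cosh\big(\lambda(g(Y)-g(Y'))\big)\leq\E\cosh\big(\lambda(Y-Y')\big)\leq e^{v\lambda^2}.
\end{equation*}
The general case follows by integrating one coordinate at a time.
\end{proof}

For finite $\Gamma\subset\Z^d$, let $\partial\Gamma$ be the set of nearest-neighbor pairs $(x,y)$ with $x\in\Gamma$ and $y\notin\Gamma$. Let $\cC$ be the family of finite connected sets that contain the origin and have connected complement. The standard contour count gives a constant $C_d$ such that
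\begin{equation}\label{e.count}
    |\{\Gamma\in\cC:|\partial\Gamma|=j\}|\leq C_d^{\,j}\qquad\text{for all }j\geq1.
\end{equation}
The second tool is the coarse-graining estimate of \cite{FFS}; see also \cite[pp.~116--118]{Bov}. We state it for general processes, as it is used in \cite[Section~3.2]{DZ}.

\begin{lemma}[\cite{FFS,DZ}]\label{l.FFS}
For each $d\geq3$, there is $c_d>0$ with the following property. Let $(X_\Gamma)$ be random variables indexed by the finite subsets of $\Z^d$, with $X_\emptyset=0$. Suppose that, for some $\eps\in(0,c_d]$,
\begin{equation*}
    \P\big(|X_\Gamma-X_{\Gamma'}|\geq t\big)\leq2\exp\Big(-\frac{t^2}{\eps^2|\Gamma\triangle\Gamma'|}\Big)\qquad\text{for all $\Gamma\neq\Gamma'$ and $t>0$}.
\end{equation*}
Then, with probability at least $1-e^{-c_d/\eps^2}$, we have $|X_\Gamma|\leq|\partial\Gamma|$ for all $\Gamma\in\cC$.
\end{lemma}

\subsection{Coexistence of two phases}

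\begin{proposition}\label{p.order}
For every $B\geq1$, there is $K_0(d,B)$ such that the following holds. If the potentials are $(K,B)$-admissible with $K\geq K_0(d,B)$, then, for every box $\Lambda$ and every $x\in\Lambda$,
\begin{equation*}
    \E\la\one_{\{x\text{ is not plus}\}}\ra^+_\Lambda\leq\frac1{20}.
\end{equation*}
\end{proposition}

\begin{proof}
After translating $\Lambda$, we may assume that the given site is the origin. We also assume $K\geq8B$, and drop $\Lambda$ and $+$ from the notation.

For finite $\Gamma\subset\Z^d$, let $\theta_\Gamma$ act on potentials as follows. It exchanges $\mu_{x,0}$ with $\mu_{x,1}$ for each $x\in\Gamma$, and $V_{e_{xy}}$ with $V_{e_{yx}}$ for each pair of neighbors $\{x,y\}\subset\Gamma$. These maps are commuting involutions that preserve the law of $\omega$. Set
\begin{equation*}
    \Delta_\Gamma=\log Z(\theta_\Gamma\omega)-\log Z(\omega).
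\end{equation*}

\textit{Step~1}. We control $\Delta_\Gamma$. The difference $\Delta_\Gamma-\Delta_{\Gamma'}$ has the law of $\log Z(\theta\omega)-\log Z(\omega)$, where $\theta=\theta_\Gamma\theta_{\Gamma'}$. The map $\theta$ permutes a set of
\begin{equation*}
    q\leq(2+4d)|\Gamma\triangle\Gamma'|\leq6d|\Gamma\triangle\Gamma'|
\end{equation*}
coordinates and fixes the others. Given the fixed coordinates, $\log Z(\theta\omega)$ and $\log Z(\omega)$ have the same mean. Both are $1$-Lipschitz in each coordinate. By Hoeffding's lemma and $B^2\leq BK$, all the potentials satisfy the hypothesis of Lemma~\ref{l.conc} with $v=BK$. That lemma and the Cauchy--Schwarz inequality give
\begin{equation*}
    \E e^{\lambda(\Delta_\Gamma-\Delta_{\Gamma'})}\leq e^{4qBK\lambda^2},\qquad\text{so that}\qquad
    \P\big(|\Delta_\Gamma-\Delta_{\Gamma'}|\geq t\big)\leq2e^{-t^2/(16qBK)}.
\end{equation*}
We apply Lemma~\ref{l.FFS} to $X_\Gamma=4\Delta_\Gamma/K$ with $\eps^2=1536\,dB/K$. The event
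\begin{equation}\label{e.good1}
    \Delta_\Gamma\leq\frac K4|\partial\Gamma|\qquad\text{for all }\Gamma\in\cC
\end{equation}
thus has probability tending to one as $K\to\infty$, uniformly over boxes and admissible laws.

\textit{Step~2}. We control the disorder near $\partial\Gamma$. Let $\Gamma^{\mathrm{in}}$ be the set of sites in $\Gamma$ with a neighbor outside $\Gamma$. Let $\sE(\Gamma)$ be the set of edges with an endpoint over $\Gamma^{\mathrm{in}}$. We have $|\Gamma^{\mathrm{in}}|\leq|\partial\Gamma|$ and $|\sE(\Gamma)|\leq8d|\partial\Gamma|$. Since $\E e^{\lambda|\xi_e|}\leq2e^{BK\lambda^2/2}$, Markov's inequality with $\lambda=(128dB)^{-1}$ gives
\begin{equation*}
    \P\Big(\sum_{e\in\sE(\Gamma)}|\xi_e|>\frac K{16}|\partial\Gamma|\Big)\leq\Big(2^{8d}e^{-K/(4096\,dB)}\Big)^{|\partial\Gamma|}.
\end{equation*}
By \eqref{e.count} and $B\leq K/8$, the event
\begin{equation}\label{e.good2}
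    2\sum_{e\in\sE(\Gamma)}|\xi_e|+B|\partial\Gamma|\leq\frac K4|\partial\Gamma|\qquad\text{for all }\Gamma\in\cC
\end{equation}
also has probability tending to one, with the same uniformity.

\textit{Step~3}. We erase a contour. Let $n$ be plus outside $\Lambda$ and not plus at the origin. Let $O$ be the infinite connected component of plus sites. Let $\Gamma=\Gamma(n)$ be the component of $\Z^d\setminus O$ containing the origin. Every other component of $\Z^d\setminus O$ is adjacent to $O$, so $\Gamma\in\cC$. Moreover, $\Gamma\subset\Lambda$. For each $(x,y)\in\partial\Gamma$, the site $y$ is plus and the site $x$ is not.

We modify $n$ in two stages. First, we visit the defective sites of $\Gamma^{\mathrm{in}}$ in turn and make each of them minus by changing one value. Each change removes $2d$ on-site edges from the count $N$ and adds at most $2d$ other edges. Hence $N$ does not increase. The total change in the last two sums in \eqref{e.ising} is at most $\sum_{e\in\sE(\Gamma)}|\xi_e|+B|\partial\Gamma|$ in absolute value.

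Second, we exchange the two values at every site of $\Gamma$, and call the result $n'$. At the same time, we replace $\omega$ by $\theta_\Gamma\omega$. The terms of \eqref{e.ising} that lie entirely over $\Gamma$ are only permuted. Each pair in $\partial\Gamma$ changes from (minus, plus) to (plus, plus), so $N$ decreases by $2|\partial\Gamma|$. The remaining terms change by at most $\sum_{e\in\sE(\Gamma)}|\xi_e|$. On the event \eqref{e.good2}, we conclude that
\begin{equation*}
    \cH^{\theta_\Gamma\omega}(n')\geq\cH^\omega(n)+\frac{3K}4|\partial\Gamma|.
\end{equation*}
If \eqref{e.good1} holds as well, then
\begin{equation*}
    \frac{\exp\cH^\omega(n)}{Z(\omega)}\leq e^{-K|\partial\Gamma|/2}\,\frac{\exp\cH^{\theta_\Gamma\omega}(n')}{Z(\theta_\Gamma\omega)}.
\end{equation*}
For fixed $\Gamma$, the map $n\mapsto n'$ is at most $3^{|\partial\Gamma|}$-to-one. Therefore, on the intersection of the two events,
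\begin{equation*}
    \la\one_{\{0\text{ is not plus}\}}\ra\leq\sum_{j\geq1}\big(3C_de^{-K/2}\big)^j.
\end{equation*}
The right-hand side tends to zero as $K\to\infty$, and the proposition follows.
\end{proof}

\subsection{Non-differentiability of the free energy}
We now let the potentials depend on $\beta$. Let $(s_e)_e$ and $(s_b)_b$ be two independent families of i.i.d.\ random elements. For $\beta$ near a given $\beta_*$, set
\begin{equation*}
    V_e=V(\beta,s_e),\qquad \mu_b=\mu_i(\beta,s_b)\quad\text{if $b$ has type $i$}.
\end{equation*}
We assume the following.
\begin{enumerate}[label={\rm(A\arabic*)}]
    \item\label{A1} The functions $V,\mu_0,\mu_1$ are twice continuously differentiable in $\beta$. Near $\beta_*$, they and their first two derivatives are dominated by integrable functions of the second argument.
    \item\label{A2} We have $\mu_0(\beta_*,\cdot)=\mu_1(\beta_*,\cdot)$, and the potentials at $\beta_*$ are $(K,B)$-admissible with $K\geq K_0(d,B)$.
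    \item\label{A3} The function $w=\partial_\beta(\mu_0-\mu_1)(\beta_*,\cdot)$ is bounded, and $|\E w(s_b)|>\frac1{10}\sup|w|$.
\end{enumerate}
Deleting an edge $e$ changes the logarithm of the partition function by at most $|V_e|$. Hence the limit
\begin{equation}\label{e.G}
    G(\beta)=\lim_{L\to\infty}\frac1{|\Lambda_L|}\E\log Z^\pm_{\Lambda_L}
\end{equation}
exists and is the same for both signs. It is also the limit for the \textit{free boundary condition}, in which only edges with both endpoints in $\sV_{\Lambda_L}$ are kept.

\begin{proposition}\label{p.kink}
Under \ref{A1}--\ref{A3}, $G$ is not differentiable at $\beta_*$.
\end{proposition}

\begin{proof}
All Gibbs measures and derivatives in this proof are taken at $\beta_*$. Set
\begin{equation*}
    a^\pm_L=\frac1{|\Lambda_L|}\E\la\partial_\beta\cH_{\Lambda_L}\ra^\pm_{\Lambda_L}.
\end{equation*}
By \ref{A1}, these numbers are bounded, so they converge to some $a^\pm$ along a common subsequence. Jensen's inequality gives $\log\langle e^{Y}\rangle\geq\langle Y\rangle$. We take $Y$ to be the difference of the Hamiltonians at $\beta_*+t$ and $\beta_*$ and use Taylor's formula. For some $C$ and all small $t$ of either sign, we obtain
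\begin{equation*}
    G(\beta_*+t)-G(\beta_*)\geq ta^\pm-Ct^2.
\end{equation*}
Differentiability at $\beta_*$ would force $a^+=a^-$.

Consider the graph automorphism that exchanges $(x,0)$ with $(x,1)$, exchanges $e_{xy}$ with $e_{yx}$, and fixes each $e'_{xy}$. By \ref{A2}, it maps the joint law of $(s,n)$ under $\E\la\cdot\ra^+_{\Lambda_L}$ to that under $\E\la\cdot\ra^-_{\Lambda_L}$. The edge terms in $a_L^+-a_L^-$ therefore cancel, leaving
\begin{equation*}
    a_L^+-a_L^-=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}\E\la w(s_{x,0})n_{x,0}-w(s_{x,1})n_{x,1}\ra^+_{\Lambda_L}.
\end{equation*}
The expression in brackets equals $w(s_{x,0})$ when $x$ is plus. Otherwise, it differs from $w(s_{x,0})$ by at most $2\sup|w|$. Proposition~\ref{p.order} gives
\begin{equation*}
    |a^+-a^--\E w(s_b)|\leq\frac1{10}\sup|w|.
\end{equation*}
By \ref{A3}, we have $a^+\neq a^-$.
\end{proof}

\section{Proofs of main results}\label{s.main}

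\subsection{Unimodal couplings}

\begin{proof}[Proof of Theorem~\ref{t.unimodal}]
By Khinchine's theorem \cite[Section~V.9]{Fel}, $J$ has the law of $RU$, where $R\geq0$ and $U$ are independent and $U$ is uniform on $[-1,1]$. We have $\E R=2\E|J|$ and $\E R^2=3\E J^2$. Let $f$ be given by \eqref{e.f} for the sets in $\cE_L$, and let $\mathbf R$ be a vector of independent copies of $R$. Then
\begin{equation*}
    F_L(\beta)=\frac1{|\Lambda_L|}\E f(\beta\mathbf R),\qquad|\cE_L|\leq\kappa|\Lambda_L|.
\end{equation*}
If $\E J^2<\infty$, Proposition~\ref{p.hessian} gives \eqref{e.specific}. The corresponding bounds on second differences pass to $F$, so $F'$ exists and has the stated Lipschitz constant.

In general, fix $M>0$. Write $\mathbf R=\mathbf R'+\mathbf R''$, where $\mathbf R'$ keeps the coordinates not exceeding $M$ and is zero elsewhere. Since $|\partial_jf|\leq\E|U|=\frac12$, Proposition~\ref{p.hessian} gives, for $t>0$,
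\begin{equation*}
    f((\beta+t)\mathbf R)+f((\beta-t)\mathbf R)-2f(\beta\mathbf R)\leq\frac8\pi t^2|\mathbf R'|^2+t\sum_j\mathbf R''_j.
\end{equation*}
We take expectations, divide by $t|\Lambda_L|$, and send $L\to\infty$ and then $t\to0$. This yields
\begin{equation*}
    0\leq F'(\beta+)-F'(\beta-)\leq\kappa\,\E\big[R\one_{\{R>M\}}\big].
\end{equation*}
Sending $M\to\infty$ shows that $F$ is differentiable. By convexity, $F'$ is continuous.
\end{proof}

\subsection{Rings, blocks, and probes}
The model in Theorem~\ref{t.pm} is assembled from three kinds of pieces. Rings produce an interaction on any set of spins out of three-spin terms. Blocks produce the occupation variables of the gas. Probes distinguish the two types of vertices except at one temperature.

\begin{definition}[Ring]
Let $A$ be a nonempty finite set of spins, and let $\ell\geq\max\{3,|A|\}$ with $\ell-|A|$ even. Introduce new spins $y_1,\dots,y_\ell$, with $y_0=y_\ell$, and $(\ell-|A|)/2$ further new spins. Let $z_1,\dots,z_\ell$ be a list containing each element of $A$ once and each of the further spins twice. The \textit{ring of length $\ell$ on $A$} consists of the triples $T_j=\{y_{j-1},y_j,z_j\}$, $1\leq j\leq\ell$. For $\pm1$ couplings, its \textit{sign} is $s=\prod_jJ_{T_j}$.
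\end{definition}

\begin{lemma}\label{l.ring}
For $\pm1$ couplings, the average of $\exp(\beta\sum_jJ_{T_j}\sigma_{T_j})$ over the new spins of the ring equals
\begin{equation*}
    (\cosh\beta)^\ell\big(1+s(\tanh\beta)^\ell\sigma_A\big).
\end{equation*}
\end{lemma}

\begin{proof}
Write the exponential as $(\cosh\beta)^\ell\prod_j(1+J_{T_j}\sigma_{T_j}\tanh\beta)$ and expand. A term survives the average over the spin at $y_j$ only if it contains both or neither of the two triples containing $y_j$. Thus only the empty product and the full product remain. Finally, $\prod_j\sigma_{T_j}=\sigma_A$.
\end{proof}

\begin{definition}[Block]
Let $I$ be a finite set with $|I|\geq2$. A \textit{block with label set $I$} has one \textit{basic spin} for each subset $Q\subset I$. For $\iota\in I$, let $A_\iota$ be the set of basic spins $Q$ with $\iota\in Q$. The \textit{output} with label $\iota$ is $\chi_\iota=\sigma_{A_\iota}$.
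\end{definition}

\begin{lemma}\label{l.block}
Suppose that the basic spins are independent with common mean $\rho\in(0,1)$. Set $M=2^{|I|-1}$ and $p=\rho^M$. Then the law of $(\chi_\iota)_{\iota\in I}$ is
\begin{equation*}
    p\,\delta_{(1,\dots,1)}+(1-p)\,\mathrm{Unif}\big(\{-1,1\}^I\big).
\end{equation*}
\end{lemma}

\begin{proof}
For nonempty $I'\subset I$, the product $\prod_{\iota\in I'}\chi_\iota$ is the product of the basic spins $Q$ for which $|Q\cap I'|$ is odd. There are exactly $M$ of these, so its mean is $p$. The stated mixture has the same moments, and these moments determine the law.
\end{proof}

Equivalently, we can sample $n\in\{0,1\}$ with $\P(n=1)=p$, and then sample the outputs independently with mean $n$. This is the origin of the occupation variables.

The next identity will be applied to the probes.

\begin{lemma}\label{l.probe}
Let $u\in(0,1)$, let $a,c\geq1$, and let $s_0,s_1,s_2,\chi\in\{-1,1\}$. Then
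\begin{equation*}
    \frac12\sum_{z=\pm1}(1+u^as_0\chi z)(1+u^cs_1z)(1+u^cs_2z)=(1+u^{2c}s_1s_2)(1+rs\chi),
\end{equation*}
where $s=s_0(s_1+s_2)/2$ and $r=2u^{a+c}/(1+u^{2c})\in(0,1)$.
\end{lemma}

\begin{proof}
The left-hand side is $1+u^{2c}s_1s_2+2u^{a+c}s\chi$, and $s=0$ unless $s_1s_2=1$.
\end{proof}

We use $(a_0,c_0)=(1,3)$ for type $0$ and $(a_1,c_1)=(2,1)$ for type $1$. The corresponding values of $r$ satisfy
\begin{equation}\label{e.r}
    r_0(u)=\frac{2u^4}{1+u^6},\qquad r_1(u)=\frac{2u^3}{1+u^2},\qquad
    r_0(u)-r_1(u)=\frac{2u^3(1-u)(u^3+u^2-1)}{1+u^6}.
\end{equation}
Let $u_*$ be the unique positive root of $u^3+u^2=1$. It is a simple zero of $r_0-r_1$, and $2/3<u_*<\sqrt{3/5}$. Hence
\begin{equation}\label{e.rstar}
    r_*=r_0(u_*)=r_1(u_*)=\frac{2(1-u_*^2)}{1+u_*^2}\in\Big(\frac12,1\Big).
\end{equation}

\subsection{The three-spin model}

\begin{proof}[Proof of Theorem~\ref{t.pm}]
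\textit{Step~1}. We construct the pattern. It depends on an integer $k\geq1$ and on an even integer $\ell\geq2M$, where $M=2^{4dk}$. Both will be chosen in Step~3.

At each vertex $b$ of the multigraph in Section~\ref{s.prelim}, place a block with label set
\begin{equation}\label{e.labels}
    I_b=\{(e,j):\ e\text{ is incident to }b,\ 1\leq j\leq k\}\cup\{*\}.
\end{equation}
Denote its sets and outputs by $A_{b,\iota}$ and $\chi_{b,\iota}$. We have $|A_{b,\iota}|=M$. Also introduce a set $Y_b$ of two additional spins. The pattern consists of the triples of the following rings, each with its own new spins.
\begin{enumerate}[label={\rm(\roman*)}]
    \item On each basic spin, there is a ring of length $3$.
    \item For each edge $e$ with endpoints $b,b'$ and each $j\leq k$, there is a ring of length $\ell$ on $A_{b,(e,j)}\cup A_{b',(e,j)}$.
    \item For each vertex $b$ of type $i$, there is one ring of length $a_i\ell$ on $A_{b,*}\cup Y_b$, and there are two rings of length $c_i\ell$ on $Y_b$. These three rings form the \textit{probe} at $b$.
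\end{enumerate}
The length and parity requirements hold because $M$ and $\ell$ are even and $\ell\geq2M\geq M+2$.

We make all choices invariant under translations. We assign to $x\in\Z^d$ the spins introduced for the vertices $(x,0),(x,1)$ and for the edges $e_{xy},e'_{xy}$. Every site then carries the same finite set $S$ of spins, and we have a three-spin pattern.

\textit{Step~2}. We reduce the model to the lattice gas. Keep the rings belonging to vertices in $\sV_{\Lambda_L}$ and to edges with both endpoints in $\sV_{\Lambda_L}$. The resulting Hamiltonian differs from $H_L$ by $O(L^{d-1})$ terms, so its limit free energy is $F$. For $\beta>0$, set
\begin{equation*}
    \rho=(\tanh\beta)^3,\qquad p=\rho^M,\qquad u=(\tanh\beta)^\ell.
\end{equation*}
Apply Lemma~\ref{l.ring} to every ring. Distinct rings use distinct couplings, so their signs are independent and uniform.

A ring in (i) contributes a factor $1+s\rho\sigma_v$. We substitute $s\sigma_v$ for $\sigma_v$ at each basic spin. This multiplies the signs in (ii) and (iii) by products of signs from (i), so they remain independent and uniform. The factors $1+\rho\sigma_v$ now turn $P$ into a product probability measure under which each basic spin has mean $\rho$.

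Next, apply Lemma~\ref{l.probe} to each probe, with $z=\sigma_{Y_b}$. We set aside the powers of $\cosh\beta$ and the factors $1+u^{2c_i}s_1s_2$. What remains of the partition function is the expectation, over the basic spins, of
\begin{equation}\label{e.product}
    \prod_{e}\prod_{j=1}^k\big(1+us_{e,j}\chi_{b,(e,j)}\chi_{b',(e,j)}\big)\ \prod_{b}\big(1+r_{i(b)}(u)s_b\chi_{b,*}\big).
\end{equation}
Here $b,b'$ in the first product are the endpoints of $e$, and $i(b)$ is the type of $b$. The variables $s_{e,j}$ and $s_b$ are all independent. Each $s_{e,j}$ is uniform on $\{-1,1\}$, and each $s_b$ takes the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$.

By Lemma~\ref{l.block}, we can generate the outputs from independent variables $n_b\in\{0,1\}$ with mean $p$. Each output appears in at most one factor of \eqref{e.product}. The conditional expectation of \eqref{e.product} given $n$ is therefore
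\begin{equation*}
    \prod_e\prod_{j=1}^k(1+us_{e,j})^{n_e}\ \prod_b\big(1+r_{i(b)}(u)s_b\big)^{n_b}.
\end{equation*}
Average over $n$ and extract a factor $1-p$ for each vertex. We obtain the partition function of \eqref{e.gas} with free boundary condition and with potentials
\begin{equation}\label{e.potentials}
    V(\beta,s_e)=\sum_{j=1}^k\log(1+us_{e,j}),\qquad
    \mu_i(\beta,s_b)=\log\frac p{1-p}+\log\big(1+r_i(u)s_b\big),
\end{equation}
where $s_e=(s_{e,j})_{j\leq k}$. Restoring the extracted factors, we find
\begin{equation}\label{e.F=G}
    F(\beta)=\kappa\log\cosh\beta+2\log(1-p)+\frac12\sum_{i=0}^1\log\big(1-u^{4c_i}\big)+G(\beta),
\end{equation}
with $G$ as in \eqref{e.G}. In particular, $F-G$ is smooth on $(0,\infty)$.

\textit{Step~3}. We choose the parameters. Given $\ell$, define $\beta_*$ by $(\tanh\beta_*)^\ell=u_*$. Condition~\ref{A1} is clear, and \eqref{e.rstar} gives $\mu_0(\beta_*,\cdot)=\mu_1(\beta_*,\cdot)$. At $\beta_*$,
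\begin{equation*}
    V_e=-K+\operatorname{artanh}(u_*)\sum_{j=1}^ks_{e,j},\qquad\text{where}\quad K=-\frac k2\log(1-u_*^2).
\end{equation*}
Define the numerical constant
\begin{equation*}
    B=\max\Big\{\frac{2\operatorname{artanh}(u_*)^2}{|\log(1-u_*^2)|},\ 1+|\log(1-r_*)|\Big\}.
\end{equation*}
Then $\E V_e=-K$ and $\E e^{\lambda(V_e+K)}\leq e^{BK\lambda^2/2}$ for every $k$ and $\ell$.

It remains to adjust $\log\frac p{1-p}$. At $\beta_*$, it equals
\begin{equation*}
    m(\ell)=-\log\big(u_*^{-3M/\ell}-1\big).
\end{equation*}
The value $m(2M)$ does not depend on $k$. Fix $k$ so large that $K\geq K_0(d,B)$ and $2dK\geq m(2M)$. For real $\ell\geq2M$, the number $t=3M\ell^{-1}\log(1/u_*)$ lies in $(0,1)$. Hence
\begin{equation*}
    0<m'(\ell)=\frac{t}{\ell(1-e^{-t})}\leq\frac{1+t}\ell\leq\frac12.
\end{equation*}
Since $m(\ell)\to\infty$, there is an even integer $\ell\geq2M$ with $|m(\ell)-2dK|\leq1$. For this $\ell$, we have $|\mu_b-2dK|\leq B$ at $\beta_*$. Thus \ref{A2} holds.

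\textit{Step~4}. We verify \ref{A3}. By \eqref{e.potentials},
\begin{equation*}
    w(s)=\frac{\gamma s}{1+r_*s},\qquad\text{where}\quad\gamma=(r_0-r_1)'(u_*)\,\frac{\mathrm du}{\mathrm d\beta}(\beta_*).
\end{equation*}
We have $\gamma\neq0$ because the zero $u_*$ in \eqref{e.r} is simple. Moreover,
\begin{equation*}
    \E w(s_b)=-\frac{\gamma r_*}{2(1-r_*^2)},\qquad\max_{s\in\{-1,0,1\}}|w(s)|=\frac{|\gamma|}{1-r_*}.
\end{equation*}
The ratio of their absolute values is $r_*/(2(1+r_*))$, which exceeds $\frac16$ by \eqref{e.rstar}. Proposition~\ref{p.kink} and \eqref{e.F=G} now show that $F$ is not differentiable at $\beta_*$.
\end{proof}

\section{Gaussian couplings in an external field}\label{s.field}

Here the field gives the basic spins their mean, and no rings or probes are needed. We distinguish the two types of vertices by the sizes of their blocks.

\begin{lemma}\label{l.psi}
The function $\psi(h)=\dfrac{2h}{\sinh(2h)\log\coth h}$ is strictly increasing on $(0,\infty)$.
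\end{lemma}

\begin{proof}
Since $\sinh(\log\coth h)=1/\sinh(2h)$, we have $\sinh(2h)\log\coth h\leq1$. Therefore,
\begin{equation*}
    (\log\psi)'(h)=\frac1h-2\coth(2h)+\frac2{\sinh(2h)\log\coth h}\geq\frac1h-\frac4{e^{4h}-1}>0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.field}]
Set $B=4/\E\log\cosh J$, which is at least $1$. Choose $k$ so that $K=k\,\E\log\cosh J\geq K_0(d,B)$.

At a vertex $b$ of type $1$, place a block with the label set $I_b$ in \eqref{e.labels}. At a vertex of type $0$, use $I_b\setminus\{*\}$. The exponents in Lemma~\ref{l.block} are then $M_0=2^{4dk-1}$ and $M_1=2M_0$. The pattern consists of the sets $A_{b,(e,j)}\cup A_{b',(e,j)}$, where $e$ joins $b$ to $b'$ and $j\leq k$. We denote their couplings by $J_{e,j}$.

Put a field $h_i>0$ on every basic spin of type $i$, and set $p_i(\beta)=(\tanh\beta h_i)^{M_i}$. We choose $h_0$ and $h_1$ so that
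\begin{equation*}
    p_0(1)=p_1(1)=p_*,\qquad\text{where}\quad\frac{p_*}{1-p_*}=e^{2dK}.
\end{equation*}
Since $M_0\neq M_1$, we have $h_0\neq h_1$.

For $z=\pm1$, we have $e^{tz}=(1+z\tanh t)\cosh t$. We apply this identity to the field and to the couplings, and then use Lemma~\ref{l.block} as in Step~2 of the proof of Theorem~\ref{t.pm}. The extracted factors contribute constant multiples of $\log\cosh(\beta h_i)$, $\E\log\cosh(\beta J)$, and $\log(1-p_i(\beta))$ to the free energy. Hence $F-G$ is smooth on $(0,\infty)$, where $G$ is the free energy of the gas with potentials
\begin{equation*}
    V_e=\sum_{j=1}^k\big(\beta J_{e,j}-\log\cosh(\beta J_{e,j})\big),\qquad\mu_i(\beta)=\log\frac{p_i(\beta)}{1-p_i(\beta)}.
\end{equation*}

These potentials satisfy \ref{A1} at $\beta_*=1$. At this point, $\mu_0=\mu_1=2dK$ and $\E V_e=-K$. The map $t\mapsto t-\log\cosh t$ is $2$-Lipschitz, so Gaussian concentration gives
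\begin{equation*}
    \E e^{\lambda(V_e+K)}\leq e^{2k\lambda^2}=e^{BK\lambda^2/2}.
\end{equation*}
Thus \ref{A2} holds. Finally, $M_i\log\coth h_i=\log(1/p_*)$, and so
\begin{equation*}
    \mu_i'(1)=\frac1{1-p_*}\cdot\frac{2M_ih_i}{\sinh(2h_i)}=\frac{\log(1/p_*)}{1-p_*}\,\psi(h_i).
\end{equation*}
By Lemma~\ref{l.psi}, $w=\mu_0'(1)-\mu_1'(1)$ is a nonzero constant, which gives \ref{A3}. The theorem follows from Proposition~\ref{p.kink}.
\end{proof}

\end{document}
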